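\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Finite Orbits and Perron Slopes of Bernoulli Convolutions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\vspace{-4ex}

\begin{abstract}
A Bernoulli convolution with parameter $\beta$ between 1 and 2 is generated by two linear
maps of slope $\beta$ whose domains overlap in an interval $D.$ Bandt proved that $\beta$ is
an algebraic integer if two paths from one point lead to cycles, and a weak Perron number if
a finite orbit meets $D.$ We give a proof of a few lines. It looks at the Lipschitz constant
of Galois conjugation on the orbit, and needs no Markov partition, no matrix and no
Perron-Frobenius theorem.

The case of equality in this argument shows that a finite orbit can meet $D$ only if $\beta$
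is a Perron number in the strict sense. This answers a question of Bandt. For orbits which
avoid $D,$ we add a short proof of his theorem that address curves are quantile curves.
\end{abstract}

\section{Introduction}
When a map has two values at some points, its orbits branch, and they can stay finite only if
every branch closes up. This is a strong arithmetic condition on the map. We consider it for
the maps which generate Bernoulli convolutions. For $1<\beta<2$ and $t=1/\beta$ let
\begin{equation}\label{maps}
g_0(x)=\beta x\ \mbox{ on } [0,t]\qquad\mbox{and}\qquad
g_1(x)=\beta x+1-\beta\ \mbox{ on } [1-t,1]\, .
\end{equation}
Both map onto $[0,1],$ and both apply on the overlap region $D=[1-t,t].$ The Bernoulli
convolution $\nu_t$ is the self-similar measure which gives weight $\frac12$ to each of the
two inverse maps.

Arithmetic entered the subject in 1939, when Erd\H{o}s \cite{E} found that $\nu_t$ is singular
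for Pisot numbers $\beta .$ Solomyak \cite{So} showed in 1995 that almost all $\nu_t$ have a
density. For Pisot slopes, finite orbits are abundant by the work of Garsia \cite{G} and
Schmidt \cite{Sch}. Bandt \cite{B,B2} used finite orbits to locate zeros and poles of the
densities, and asked at which slopes they can meet $D.$ His answer, Theorem 7 in Section 6 of
\cite{B}, is that $\beta$ must be a weak Perron number. It is restated in full as
Theorem \ref{main} below, and its proof is our main concern.

The proof in \cite{B} has two parts. The first solves the cycle equations, clears denominators
and compares leading terms in three cases. The second orders the orbit, forms a Markov
partition and its transition matrix, extracts an irreducible submatrix, and applies the
theorem of Perron and Frobenius. Thurston \cite{Th} used the same matrix method for
postcritically finite interval maps. We know of no other proof of Bandt's theorem.

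Here the first part becomes one multiplication of a series by $1-t^p.$ The second part becomes
one application of the triangle inequality. If $\lambda$ is a conjugate of $\beta ,$ then
each of the maps \eqref{maps} multiplies distances by $\beta$ and distances of conjugate
points by $|\lambda |.$ On a finite orbit, the quotient of the two distances has a maximum.
This maximum cannot grow, and so $|\lambda |\le\beta .$

In a remark after his proof, Bandt left open whether a finite orbit through $D$ forces the
strict inequality $|\lambda |<\beta .$ Theorem \ref{strict} says that it does. To see this we
only have to follow the pairs of points at which the maximum is attained.\smallskip

Some of the ideas have a history. Multiplication by $1-t^p$ is the way in which Parry \cite{P}
obtained the polynomial of an eventually periodic $\beta$-expansion. For points with two
expansions, it was used by Sidorov \cite{Si} and by Komornik and Kong
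\cite[Proposition 7.3]{KK}. A Lipschitz estimate for conjugate points is the basis of
Thurston's theorem on self-similar tilings \cite{Th89}, as worked out by Kenyon and Solomyak
\cite{KS}, where it is combined with rescaling and differentiation. Maximizing a quotient is
also the classical way to bound the eigenvalues of a non-negative matrix. What we add is the
observation that on a finite orbit the best Lipschitz constant can be used directly, with a
single cut at the branch point, and that it also decides the case of equality.\smallskip

Section 2 fixes the notation. Section 3 contains the complete proof of Bandt's theorem, and
Section 4 the improvement to Perron numbers. Section 5 is independent of these two. It treats
orbits which avoid $D,$ and gives a short proof of the quantile theorem \cite[Theorem 9]{B}.
No result of the quoted papers is used in our proofs.

\section{Orbits and addresses}
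\begin{Definition}[Paths, addresses and orbits]\hfill\\
A path from $x_0$ is a finite or infinite sequence of points $x_k=g_{a_k}(x_{k-1})$ with
$a_k\in\{0,1\}.$ The labels $a=a_1a_2...$ of an infinite path form an address of $x_0.$
Two paths from $x_0$ are different if their labels disagree at some step. The orbit $O(x_0)$
consists of all points on all paths from $x_0.$ A set is invariant if each of its points has
at least one image in the set.
\end{Definition}

This notion of invariance is the weakest one. It covers cycles as well as sets which contain
all their images. Since the domains of $g_0$ and $g_1$ cover $[0,1],$ every finite path can be
continued. Inverting $n$ steps of a path gives
$x_0=t^nx_n+(1-t)\sum_{k=1}^n a_kt^{k-1}.$ Thus a point with address $a$ equals
\begin{equation}\label{pi}
\pi(a)=(1-t)\sum_{k=1}^\infty a_kt^{k-1}\ .
\end{equation}
Conversely, $a$ is always an address of $\pi(a),$ because
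$g_{a_1}(\pi(a))=\pi(a_2a_3...).$ If $a$ is eventually periodic, summation of a geometric
series shows that $\pi(a)$ belongs to the field $\QQ(\beta).$\smallskip

{\bf The $h$-orbit.} For $y\in D$ let $h(x)=g_0(x)$ for $x<y$ and $h(x)=g_1(x)$ for $x>y,$
while $h$ takes both values at $y.$ The orbit of $y$ under $h$ is a subset of $O(y)$ which we
denote by $H(y).$ Bandt's proof requires only that $H(y)$ is finite, and we keep this
generality.

\begin{Definition}[Perron numbers]\hfill\\
A real algebraic integer $\beta>1$ is a weak Perron number if $|\lambda|\le\beta$ for all
its conjugates $\lambda .$ It is a Perron number if $|\lambda|<\beta$ for all conjugates
$\lambda\not=\beta .$
\end{Definition}

\section{The slope dominates its conjugates}
\begin{Theorem}[Slopes which admit network orbits {\cite[Theorem 7]{B}}]\label{main}\hfill\\
Let $1<\beta<2,$ and let two different paths lead from a point $y$ to cycles or finite
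invariant sets.
\begin{enumerate}
\item[(i)] Then $\beta$ is an algebraic integer.
\item[(ii)] If $O(y)$ is finite, $\beta$ is a weak Perron number.
\end{enumerate}
More generally, $\beta$ is a weak Perron number whenever $H(y)$ is finite for some $y\in D.$
\end{Theorem}

{\it Proof of (i). } Continue each path inside its finite set until a point repeats, and then
follow the resulting cycle forever. This gives two different eventually periodic addresses
$a,b$ of $y.$ Let $p$ be a common period. Put $c_k=a_k-b_k$ for $k\ge1$ and $c_k=0$ for
$k\le0.$ By \eqref{pi},
\[ 0=(1-t^p)\sum_{k\ge1} c_kt^k=\sum_{k\ge1}(c_k-c_{k-p})\,\beta^{-k}\ .\]
The last sum is finite. Its coefficients are integers, and the first nonzero one is the first
nonzero $c_k,$ which is $\pm1.$ Multiplication by a power of $\beta$ gives a monic equation
for $\beta .$ \hfill$\Box$\medskip

{\it Proof of (ii). } The point where the two paths separate lies in $D$ and has finite orbit.
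So it is enough to prove the last assertion. Let $y\in D,$ and let $X=H(y)$ be finite. The two
different points $g_0(y),g_1(y)$ lie in the invariant set $X.$ By (i) and its proof, $\beta$
is an algebraic integer and $y$ has an eventually periodic address. Hence
$X\subseteq O(y)\subset\QQ(\beta).$

Let $\lambda$ be a conjugate of $\beta ,$ and let $x\mapsto x^*$ be the field embedding of
$\QQ(\beta)$ into $\CC$ with $\beta^*=\lambda .$ It is injective, so
\begin{equation}\label{lip}
L=\max_{u,v\in X,\ u\not=v}\frac{|u^*-v^*|}{|u-v|}
\end{equation}
is positive. If $u,v\in X$ are both $\le y$ or both $\ge y,$ the same map $g_i$ sends them to
points $u',v'\in X.$ Since $u'-v'=\beta(u-v),$ we get
\[ |\lambda|\,|u^*-v^*|=|(u'-v')^*|\le L\,|u'-v'|=\beta L\,|u-v|\ .\]
If $u<y<v,$ we add these estimates for the pairs $u,y$ and $y,v.$ By the triangle inequality,
$|\lambda|\,|u^*-v^*|\le\beta L\,|u-v|$ holds in this case, too. For a pair which realizes the
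maximum, this reads $|\lambda| L\le\beta L.$ Thus $|\lambda|\le\beta .$ \hfill$\Box$\medskip

{\it Example 1 } (Two cycles are not enough for (ii))\hfill\\
The polynomial $q(x)=x^4+x^3-x^2-x-1$ is irreducible, since it is irreducible modulo 2. It has
a root $\beta$ between $1$ and $\frac32$ and another root between $-2$ and $-\frac32 .$ So
$\beta$ is not weak Perron. The equation $q(\beta)=0$ says that $t+t^2=t^3+t^4+t^5.$ Hence the
periodic sequences $\overline{11000}$ and $\overline{00111}$ are addresses of the same point.
An example of degree 7 was given in \cite{B}.

\section{Finite orbits require strict Perron slope}
We now ask when $|\lambda|=\beta$ is possible. The first assertion below answers the question
at the end of Section 6 in \cite{B}. The second is obtained on the way. It reflects the
threshold $\sqrt2$ known from the transitivity of linear Lorenz maps, cf. \cite{Gl,LSS}.

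\begin{Theorem}[No other conjugate has modulus $\beta$]\label{strict}\hfill\\
A number $\beta\in(1,2)$ is a Perron number in each of the following cases.
\begin{enumerate}
\item[(i)] Some finite orbit meets $D.$
\item[(ii)] $H(y)$ is finite for some $y\in D,$ and $\beta>\sqrt2 .$
\end{enumerate}
\end{Theorem}

{\it Proof. } In case (i) we take a point $y\in D$ of the finite orbit and let $X=O(y).$ In
case (ii) we let $X=H(y).$ As in Section 3, $\beta$ is weak Perron and $X\subset\QQ(\beta).$
In both cases $h$ maps $X$ into itself. Suppose there is a conjugate $\lambda=\omega\beta$
with $|\omega|=1$ and $\omega\not=1,$ and define $L>0$ by \eqref{lip}.

We consider intervals $J=[u,v]$ with endpoints $u<v$ in $X.$ The slope of $J$ is the complex
number $s(J)=(v^*-u^*)/(v-u).$ We call $J$ \emph{steep} if $|s(J)|=L.$ Two intervals overlap
if their intersection has positive length. Steep intervals have two properties.
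\begin{enumerate}
\item[(a)] Every subinterval of a steep interval $J$ has slope $s(J).$ Indeed, when we cut $J$
at points of $X,$ then $s(J)$ is a mean of the slopes of the pieces, with positive weights.
These slopes lie in the disk $|z|\le L.$ Their mean can be on the boundary circle only if they
all coincide. In particular, overlapping steep intervals have equal slopes.
\item[(b)] If $J$ is steep, and $g_i$ is defined on $J$ and maps its endpoints into $X,$ then
$g_i(J)$ is steep, has slope $\omega s(J),$ and is $\beta$ times as long as $J.$ Such a $g_i$
exists whenever $y$ is not an interior point of $J.$
\end{enumerate}

Let $J=[u,v]$ be a longest steep interval. Then $u<y<v$ by (b). The intervals
\[ K_0=g_0([u,y])\qquad\mbox{and}\qquad K_1=g_1([y,v]) \]
are steep with slope $\omega s(J)\not=s(J).$ By (a) they do not overlap $J.$ So neither has
$y$ in its interior, and (b) applies to both once more. We obtain steep intervals of lengths
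$\beta^2(y-u)$ and $\beta^2(v-y).$ Each length is at most $v-u,$ and addition gives
\begin{equation}\label{two}
\beta^2\le 2\ .
\end{equation}
This contradicts the assumption of (ii).

In case (i), $X$ contains all images of its points. By (b), $J$ is then contained neither in
the domain of $g_0$ nor in that of $g_1.$ Thus $u<1-t$ and $v>t.$ The left endpoint of $K_0$
is $\beta u\ge u,$ and since $K_0$ does not overlap $J,$ we must have $\beta u\ge v.$
Therefore
\[ \beta-1=\beta(1-t)>\beta u\ge v>1/\beta\ .\]
This means $\beta^2>\beta+1>2,$ which contradicts \eqref{two}. \hfill$\Box$\medskip

{\it Example 2 } (The bound in (ii) is sharp)\hfill\\
As noted in \cite{B}, $H(\frac12)$ is finite for $\beta=\sqrt2 ,$ which is not a Perron
number. The orbit consists of $1-t,\ \sqrt2-1,\ \frac12,\ 2-\sqrt2$ and $t.$ For
$\lambda=-\sqrt2 ,$ the longest steep interval is $[\sqrt2-1,\,2-\sqrt2],$ and \eqref{two} is
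an equation. By (i), all orbits under $\{g_0,g_1\}$ which meet $D$ are infinite for this
slope.

\section{Orbits outside the overlap region}
Paths which avoid $D$ belong to points with a unique address. Bandt showed that these points
move on smooth curves when $t$ varies, and that each curve is a quantile of the measures
$\nu_t.$ His proof uses Markov partitions for eventually periodic addresses and two
approximation steps for the others. We need only the lexicographic comparison of expansions
which goes back to Parry \cite{P} and to Erd\H{o}s, Jo\'o and Komornik \cite{EJK}.

We allow $\frac12\le t<1$ and write $x_c(t)$ for the point $\pi(c)$ in \eqref{pi}. The measure
$\nu_t$ is the image under $\pi$ of the fair coin-tossing measure $\mu$ on 01-sequences.
Sequences are ordered lexicographically, and $1-c$ is obtained from $c$ by interchanging 0 and
1, so that $x_{1-c}=1-x_c.$ The shifts of $c$ are the sequences $c_nc_{n+1}...$ with $n\ge1.$

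\begin{Definition}[Itineraries and kneading sequences, after \cite{B}]\hfill\\
A 01-sequence $c$ is an itinerary if its runs of equal symbols have bounded length. Let $K$ be
the closure of the set of shifts of $c$ and $1-c,$ and $K^0$ the set of $d\in K$ with $d_1=0.$
The largest element $b$ of the compact set $K^0$ is the kneading sequence of $c.$ With
$P_d(t)=\sum_{k\ge1}d_{k+1}t^k,$ the parameter $t^*$ is the solution of $P_b(t)=1.$
\end{Definition}

All members of $K$ have bounded runs. So $P_b$ increases strictly from $P_b(\frac12)<1$ to
infinity, and $\frac12<t^*<1.$ Note that $x_d(t)=(1-t)P_d(t)$ for $d\in K^0.$

\begin{Theorem}[Unique addresses and quantiles {\cite[Theorem 9]{B}}]\label{quant}\hfill\\
Let $c$ be an itinerary with kneading sequence $b.$
\begin{enumerate}
\item[(i)] For $t>\frac12 ,$ the point $x_c(t)$ has a unique address if and only if either
$t<t^*,$ or $t=t^*$ and neither $b$ nor $1-b$ is a shift of $c.$ Every point of $(0,1)$ with a
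unique address is obtained in this way from some itinerary.
\item[(ii)] For $\frac12\le t\le t^*$ we have\ \ $\nu_t[0,x_c(t)]=\sum_{k\ge1}c_k2^{-k}.$
\end{enumerate}
\end{Theorem}

{\it Proof. } Call $t$ \emph{good} if $x_d(t)\le1-t$ for all $d\in K^0.$ By symmetry, we then
have $x_d(t)\ge t$ for all $d\in K$ with $d_1=1.$ For good $t,$ for $d\in K$ and for every
sequence $s$ which is not eventually constant,
\begin{equation}\label{order}
s<d\ \Rightarrow\ x_s(t)<x_d(t)\qquad\mbox{and}\qquad s>d\ \Rightarrow\ x_s(t)>x_d(t)\ .
\end{equation}
To see this, delete the common prefix of $s$ and $d.$ This keeps $d$ in $K$ and does not change
the sign of $x_s-x_d.$ Now either $s_1=0,\,d_1=1$ and $x_s<t\le x_d,$ or $s_1=1,\,d_1=0$ and
$x_s>1-t\ge x_d.$

A parameter is good if and only if $P_d(t)\le1$ for all $d\in K^0.$ The $P_d$ are continuous
and increasing with $P_d(\frac12)\le1.$ So the good parameters form an interval
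$[\frac12,t']$ with $t'\le t^*.$ If $t'<t^*,$ then \eqref{order} gives
$P_d(t')\le P_b(t')<1$ for all $d\in K^0.$ Since all derivatives $P_d'(t)$ are bounded by
$(1-t)^{-2},$ parameters slightly above $t'$ would still be good. Thus $t'=t^*.$\smallskip

(ii): By \eqref{order}, the sets $\{s\,|\,x_s(t)\le x_c(t)\}$ and $\{s\,|\,s\le c\}$ differ by
at most countably many sequences. Their $\mu$-measures are $\nu_t[0,x_c(t)]$ and
$\sum c_k2^{-k}.$\smallskip

(i): The address $c$ is unique if and only if its path avoids $D.$ By symmetry, this means
$x_d(t)<1-t$ for all shifts $d$ of $c$ or $1-c$ with $d_1=0.$ These shifts are dense in $K^0,$
so the condition can hold only for good $t.$ For good $t$ and $d\in K^0$ we have
$x_d(t)\le x_b(t)\le1-t.$ The first inequality is an equation exactly for $d=b,$ and the
second exactly for $t=t^*.$ This proves the criterion.

Finally, suppose an address of a point in $(0,1)$ is not an itinerary. As it is not constant,
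it has shifts which begin with $01^n$ or $10^n$ for arbitrarily large $n.$ The corresponding
points of the path lie in $[t-t^{n+1},t]$ or $[1-t,1-t+t^{n+1}].$ They belong to $D$ as soon
as $t^{n+1}\le2t-1,$ so the address is not unique. \hfill$\Box$

\end{document}
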